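\documentclass[12pt]{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}

\title[The Hwang--Kim theorem on double covers]{An elementary proof of the Hwang--Kim theorem on minimal rational tangents of double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a double cover of $\BP^n$ whose branch divisor is smooth of degree $2m$, where $2\leq m\leq n-1$. Hwang and Kim proved that the variety of minimal rational tangents at a general point of $X$ is a smooth complete intersection of multi-degree $(m+1,\ldots,2m)$. We prove this directly by the Jacobian criterion. The image of the Jacobian matrix is a subspace of an algebra $\C[s]/(g)$. It is an ideal because the point is general, and it is the unit ideal because the branch divisor is smooth. We also show that every smooth complete intersection of this multi-degree occurs at some point of some such $X$.
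\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex. Given a point $x$ of a Fano manifold $X$, the rational curves through $x$ of least anticanonical degree are called the minimal rational curves through $x$. Their tangent directions form the variety of minimal rational tangents (VMRT) $\sC_x\subset\BP T_x(X)$; see \cite{Hw01} for an introduction. Our purpose is to give a short proof of the following theorem of Hwang and Kim \cite[Theorem 1.1]{HK}.

\begin{theorem}\label{t.main}
Let $2\leq m\leq n-1$, let $Y\subset\BP^n$ be any smooth hypersurface of degree $2m$, and let $\phi:X\to\BP^n$ be the double cover branched along $Y$. If $x\in X$ is general, then $\sC_x\subset\BP T_x(X)$ is a smooth complete intersection of multi-degree $(m+1,m+2,\ldots,2m)$.
\end{theorem}

In particular, no quadric contains $\sC_x$. The rigidity theorems of \cite{HK} rest on this fact. We do not revisit those applications, or the study in \cite{HK} of how $\sC_x$ varies with $x$. Kim \cite{Ki} later described the ideal of the VMRT for double covers of other Fano manifolds.

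It is easy to find $m$ equations of the stated degrees which cut out $\sC_x$ as a set. The difficulty is to show that they define a smooth scheme of codimension $m$ for \emph{every} smooth $Y$. Hwang and Kim do this in three steps. First, they show that the reduced variety $\sC_x$ is smooth of the expected dimension, using the smoothness of the space of minimal rational curves through $x$, the splitting type of their normal bundles, and an immersion criterion for the tangent morphism. Next, they construct a special branch divisor for which the equations are transversal, which settles the case of general $Y$. Finally, they deform a given $Y$ to a general one and use the flatness of the resulting family of spaces of rational curves.

We replace all three steps by one computation, Proposition \ref{p.jacobian}, made on the given $Y$. On a line corresponding to a point of $\sC_x$, the equation $f$ of $Y$ restricts to a square $g(s)^2$. The image of the Jacobian matrix at that point is the linear span of the partial derivatives of $f$ in $\C[s]/(g)$. Moving $x$ shows that this span is stable under multiplication by $s$. It is therefore an ideal, and a zero of this ideal would be a singular point of $Y$. No deformation theory, normal bundle or degeneration is needed. Apart from basic commutative algebra and dimension theory, the only tool is generic smoothness.

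Several ingredients come from earlier work. The equations, and their derivation by completing a square, are those of \cite[Propositions 2.4, 3.3 and 3.8]{HK}, written in the reciprocal parameter on the line; we prove what we need about them. Lemma \ref{l.move} is the generic smoothness step in the usual proof that rational curves through a very general point are free \cite[Section II.3]{Ko}. Freeness, combined with deformation theory, is the standard route to the analogue of Theorem \ref{t.main} for hypersurfaces (cf.\ \cite[Example 1.4.2]{Hw01} and \cite[Section 2]{BR}). Landsberg and Tommasi \cite[Section 3]{LT} used relations among the partial derivatives along a moving line to look for singular points of a hypersurface containing the line. What we add is the observation that, modulo $g$, such relations make the image of the Jacobian matrix an ideal.

The equations also give a converse, proved for general $Z$ in \cite[Theorem 1.2]{HK}. It plays no part in our proof of Theorem \ref{t.main}.

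\begin{theorem}\label{t.converse}
Let $2\leq m\leq n-1$. Every smooth complete intersection $Z\subset\BP^{n-1}$ of multi-degree $(m+1,\ldots,2m)$ is projectively equivalent to $\sC_x\subset\BP T_x(X)$ for some double cover $X$ as in Theorem \ref{t.main} and some point $x\in X\setminus\phi^{-1}(Y)$.
\end{theorem}

Section 2 derives the equations. Section 3 computes the rank of their Jacobian matrix and proves the two theorems.

\section{Minimal rational curves and equations of VMRT}

Put $V=\C^{n+1}$ and let $f$ be a form of degree $2m$ on $V$ defining $Y$. The double cover is
$$X=\{[t:w]\mid t\in V\setminus\{0\},\ w\in\C,\ w^2=f(t)\},\qquad \phi([t:w])=[t],$$
where $[t:w]=[\lambda t:\lambda^m w]$ for $\lambda\in\C^*$. The ramification formula gives $K_X^{-1}=\phi^*\sO(n+1-m)$.

\begin{notation}\label{n.point}
Let $x=[p:c]$ be a point of $X\setminus\phi^{-1}(Y)$, so that $c^2=f(p)\neq0$. Choose a hyperplane $H\subset V$ with $V=\C p\oplus H$. Since $d\phi_x$ is an isomorphism, we can identify $\BP T_x(X)$ with $\BP H\cong\BP^{n-1}$, letting $[v]\in\BP H$ stand for the direction at $[p]$ of the line joining $[p]$ and $[v]$. We parametrize this line by $s\mapsto[sp+v]$, which puts $[p]$ at $s=\infty$.
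\end{notation}

\begin{lemma}\label{l.square}
For each $v\in H$ there is a unique way to write
\begin{equation}\label{e.square}
f(sp+v)=g_v(s)^2+\sum_{k=m+1}^{2m}b_k(v)s^{2m-k}
\end{equation}
with $b_k(v)\in\C$ and with $g_v\in\C[s]$ having leading term $cs^m$. The coefficients of $g_v$ are polynomials in $v$, and $b_k$ is a form of degree $k$ on $H$.
\end{lemma}

\begin{proof}
We have $f(sp+v)=c^2s^{2m}+\sum_{k=1}^{2m}a_k(v)s^{2m-k}$, where $a_k$ is a form of degree $k$. Write $g_v=cs^m+\sigma_1s^{m-1}+\cdots+\sigma_m$. Then $f(sp+v)-g_v^2$ has degree less than $m$ in $s$ exactly when
$$2c\,\sigma_k=a_k-\sum_{0<i<k}\sigma_i\sigma_{k-i}\qquad(1\leq k\leq m).$$
This determines $\sigma_k$ recursively as a form of degree $k$ in $v$. For $k>m$ we get $b_k=a_k-\sum_{i=k-m}^{m}\sigma_i\sigma_{k-i}$, which is a form of degree $k$.
\end{proof}

\begin{proposition}\label{p.set}
The set $\sC_x\subset\BP H$ is nonempty and is the common zero set of $b_{m+1},\ldots,b_{2m}$.
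\end{proposition}

\begin{proof}
An irreducible curve of degree $1$ with respect to $\phi^*\sO(1)$ is mapped by $\phi$ birationally, hence isomorphically, onto a line. So a curve of degree $1$ through $x$ with direction $[v]$ is the same thing as the graph $w=G(t)$ of a form $G$ of degree $m$ on $\C p\oplus\C v$ satisfying $G^2=f$ and $G(p)=c$. By the uniqueness in Lemma \ref{l.square}, such a form exists if and only if all $b_k(v)$ vanish, in which case $G(sp+v)=g_v(s)$.

As $m\leq n-1$, the $m$ forms $b_k$ have a common zero in $\BP H$. Thus there are rational curves of degree $1$ through $x$. They are exactly the minimal ones, because $K_X^{-1}$ is a positive multiple of the ample bundle $\phi^*\sO(1)$.
\end{proof}

\section{Smoothness of VMRT}

For $t,u\in V$, write $df_t(u)=\sum_{i=0}^n u_i\frac{\partial f}{\partial t_i}(t)$. We use generic smoothness in the following form \cite[Corollary III.10.7]{Ha}: if $\pi:M\to V$ is a morphism from a smooth variety, then there is a dense Zariski open set $U\subset V$ such that $d\pi$ is surjective at every point of the (possibly empty) set $\pi^{-1}(U)$.

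\begin{lemma}\label{l.move}
There is a dense Zariski open set $U\subset V\setminus\{f=0\}$ with the following property. Suppose that $p\in U$, $v\in V$ and $g\in\C[s]$ satisfy $f(sp+v)=g^2$. Then for every $\dot p\in V$ there are $\dot v\in V$ and $\dot g\in\C[s]$ such that
\begin{equation}\label{e.move}
s\,df_{sp+v}(\dot p)+df_{sp+v}(\dot v)=2g\dot g\quad\text{in }\C[s].
\end{equation}
\end{lemma}

\begin{proof}
Consider the algebraic set
$$I=\{(p,v,g)\in V\times V\times\C[s]_{\leq m}\mid f(sp+v)=g^2\}.$$
Like any algebraic set, it is a finite union of smooth locally closed subvarieties $I_j$. By generic smoothness, we can choose $U$ so that each of the projections $I_j\to V$, $(p,v,g)\mapsto p$, has surjective differential at all points over $U$. A triple $(p,v,g)$ as in the statement lies on some $I_j$, so $\dot p$ lifts to a tangent vector $(\dot p,\dot v,\dot g)$ of $I_j$ at that triple. Differentiating $f(sp+v)=g^2$ along this vector gives \eqref{e.move}.
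\end{proof}

\begin{proposition}\label{p.jacobian}
In Notation \ref{n.point}, assume that $p\in U$. Then the differentials of $b_{m+1},\ldots,b_{2m}$ are linearly independent at every common zero $v\in H\setminus\{0\}$ of these forms.
\end{proposition}

\begin{proof}
Put $g=g_v$, so that $f(sp+v)=g^2$. The algebra $A=\C[s]/(g)$ has basis $1,s,\ldots,s^{m-1}$. Define a linear map
$$\delta:V\to A,\qquad \delta(u)=df_{sp+v}(u)\bmod g.$$
Differentiate \eqref{e.square} with respect to $v$ in a direction $u\in H$. The derivative of $g_v^2$ is a multiple of $g$, so
$$\delta(u)=\sum_{k=m+1}^{2m}(db_k)_v(u)\,s^{2m-k}\quad\text{in }A.$$
Thus the Jacobian matrix of the $b_k$ at $v$ is the matrix of $\delta|_H$, and we must show that $\delta(H)=A$. Differentiating $f(sp+v)=g^2$ with respect to $s$ gives $\delta(p)=0$, so $\delta(H)=\delta(V)$.

By Lemma \ref{l.move}, for every $\dot p\in V$ there is $\dot v\in V$ with $s\,\delta(\dot p)=-\delta(\dot v)$. Hence the subspace $\delta(V)$ is stable under multiplication by $s$, that is, it is an ideal of $A$. If it were proper, it would lie in a maximal ideal $(s-\alpha)$, where $g(\alpha)=0$. Then both $f$ and $df$ would vanish at the nonzero vector $\alpha p+v$, contradicting the smoothness of $Y$. Therefore $\delta(V)=A$.
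\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
The points $x=[p:c]$ with $p\in U$ form a dense Zariski open subset of $X$. For such a point, Proposition \ref{p.jacobian} and the Jacobian criterion show that $b_{m+1},\ldots,b_{2m}$ define a smooth subscheme of $\BP H$ of pure codimension $m$. By Proposition \ref{p.set}, this subscheme is nonempty and equals $\sC_x$.

These forms also generate the homogeneous ideal of $\sC_x$. Indeed, the affine cone which they define is a complete intersection of dimension $n-m\geq1$, so it has no embedded components. Being reduced away from the vertex, it is reduced.
\end{proof}

For the converse, we apply Bertini's theorem to an enlargement of the family of branch divisors used in \cite[Proposition 3.9]{HK}.

\begin{proof}[Proof of Theorem \ref{t.converse}]
Put $p=(1,0,\ldots,0)$ and $H=\{t_0=0\}$. Let $Z\subset\BP H$ be defined by forms $\beta_k(t_1,\ldots,t_n)$ of degrees $k=m+1,\ldots,2m$. Consider the linear system of all forms
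$$f=a\,t_0^{2m}+\sum_{k=m+1}^{2m}q_k\beta_k,$$
where $a\in\C$ and $q_k$ is a form of degree $2m-k$ on $V$. Its base locus is $Z$, so by Bertini's theorem a general member is smooth outside $Z$. Along $Z$ we have $df=\sum q_k\,d\beta_k$. The $d\beta_k$ are independent there, so $df$ does not vanish on $Z$ if the constant $q_{2m}$ is nonzero. We can therefore choose $f$ defining a smooth hypersurface, with $a=1$ and $q_k(p)\neq0$ for all $k$.

Take $x=[p:1]$ on the corresponding double cover. For $v\in H$, the polynomial $f(sp+v)-s^{2m}$ has degree less than $m$ in $s$. Hence $g_v=s^m$, and comparing coefficients in \eqref{e.square} gives
$$b_k\equiv q_k(p)\beta_k\pmod{\beta_{m+1},\ldots,\beta_{k-1}}.$$
So the $b_k$ generate the same ideal as the $\beta_k$, and $\sC_x=Z$ by Proposition \ref{p.set}.
\end{proof}

\end{document}
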